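\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{url}
\usepackage[breaklinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}

\begin{document}
\title[A telescoping proof of a three-parameter $q$-series identity]{A telescoping proof of the three-parameter $q$-series identity of Dixit and Maji}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dixit and Maji extended an identity from Ramanujan's notebooks to a three-parameter transformation with many consequences for partitions. The known proofs rest on a transformation of Heine or of Sears. We observe that the two sides are the sum by rows and the sum by columns of one double series, in which every row and every column telescopes. This proves the transformation in a few lines, with no result from the theory of $q$-series. Its second form then follows from the $q$-binomial theorem. The same argument gives a rapidly convergent third form and the four-parameter extension of Bhoria, Eyyunni and Maji.
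\end{abstract}
\maketitle

\section{Introduction}\label{intro}
Near the end of his second notebook, Ramanujan wrote down a group of five $q$-series identities, which Berndt proves in \cite[pp.~262--265]{berndt}. Entry 3 of that group says that for $|a|<1$ and $|b|<1$,
\begin{equation}\label{entry3}
\sum_{n=1}^{\infty}\frac{(b/a)_na^n}{(1-q^n)(b)_n}=\sum_{n=1}^{\infty}\frac{a^n-b^n}{1-q^n}.
\end{equation}
We always take $|q|<1$ and write
\begin{equation*}
(A)_n:=\prod_{j=0}^{n-1}(1-Aq^j),\qquad (A)_\infty:=\prod_{j=0}^{\infty}(1-Aq^j).
\end{equation*}
An expression such as $(b/a)_na^n$ stands for the polynomial $\prod_{j=0}^{n-1}(a-bq^j)$, so it is defined at $a=0$ too. The case $a=0$, $b=q$ of \eqref{entry3} is Kluyver's identity for the generating function of the number of divisors.

Dixit and Maji \cite[Theorem 2.1]{dm} found how \eqref{entry3} changes when $1-q^n$ on the left is replaced by $1-cq^n$. From their result, which is Theorem \ref{main} below, they deduced many weighted partition identities and Andrews' formula for $\textup{spt}(n)$.

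We know of two ways in which this theorem has been proved. The original one, in the first arXiv version of \cite{dm}, compares the series at $(a,b)$ and at $(aq,bq)$. The difference is handled by a summation of Berndt \cite[p.~264, Equation (3.4)]{berndt}, obtained from Heine's transformation and the $q$-binomial theorem. The resulting functional equation is iterated, and Fine's partial fraction expansion \cite[Equation (16.3)]{fine} then gives the second form of the theorem.

The other way is to specialize Sears' five-parameter ${}_3\phi_2$ transformation \cite[(III.9)]{gr}. This derivation is credited to Dixit and Maji in \cite[Section 1]{dems}, and Bhoria, Eyyunni and Maji \cite{bem} carry it out with an additional parameter. The finite analogues of Dixit, Eyyunni, Maji and Sood \cite{dems} and of Dixit and Patel \cite{dp} come in the same manner from Sears' ${}_4\phi_3$ transformation. These derivations are brief, but the identity to be proved is a special case of the formula quoted, so the work lies in the proof of that formula.

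The proof given here needs none of these transformations. Its model is the familiar symmetry of Lambert series (see, for instance, \cite{arndt}),
\begin{equation}\label{lambert}
\sum_{n=1}^{\infty}\frac{a^n}{1-cq^n}=\sum_{n=1}^{\infty}\sum_{m=0}^{\infty}a^nc^mq^{nm}=\sum_{m=0}^{\infty}c^m\frac{aq^m}{1-aq^m},
\end{equation}
which is the case $b=0$ of the theorem. We insert $b$ into the middle sum in such a way that the geometric series become telescoping series.

Transforming a series through an array that telescopes in both directions is a method of Markov \cite{markov}, and it is the principle behind the pairs of Wilf and Zeilberger \cite{wz}. Kondratieva and Sadov \cite{ks} give an account of Markov's memoir, including his use of a different array to accelerate ${}_3\phi_2$ series of the type met here. What we contribute is the application of the method to Theorem \ref{main} through the symmetric series \eqref{double}. Its relation to the original proof is explained in Remark \ref{relation}.

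\section{Main results}\label{results}
We prove the theorem of Dixit and Maji in the following form.
\begin{theorem}\label{main}
Let $a,b,c$ be complex numbers with $|a|<1$, $|cq|<1$ and $bq^k\neq1$ for all $k\geq0$. Then
\begin{equation}\label{first}
\sum_{n=1}^{\infty}\frac{(b/a)_na^n}{(1-cq^n)(b)_n}=\sum_{m=0}^{\infty}\frac{(b/c)_mc^m}{(b)_m}\left(\frac{aq^m}{1-aq^m}-\frac{bq^m}{1-bq^m}\right).
\end{equation}
If also $|b|<\min(|c|,1)$, then
\begin{equation}\label{second}
\sum_{n=1}^{\infty}\frac{(b/a)_na^n}{(1-cq^n)(b)_n}=\frac{(b/c)_\infty}{(b)_\infty}\sum_{n=0}^{\infty}\frac{(c)_n(b/c)^n}{(q)_n}\sum_{m=1}^{\infty}\frac{a^m-b^m}{1-cq^{m+n}}.
\end{equation}
\end{theorem}
These hypotheses cover the original range $|a|<1$, $|b|<1$, $|c|\leq1$, as well as the wider range in which the theorem is stated in \cite{bem} and \cite{dp}. Ramanujan's \eqref{entry3} is the case $c=1$ of \eqref{second}.

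The proof of \eqref{first} consists in showing that both of its sides equal
\begin{equation}\label{double}
\sum_{n=1}^{\infty}\sum_{m=0}^{\infty}\frac{(b/a)_na^n\,(b/c)_mc^m\,q^{nm}}{(b)_{n+m+1}}.
\end{equation}
Cutting this series along its diagonal gives a third expression.
\begin{corollary}\label{hook}
Under the hypotheses of \eqref{first}, both sides of \eqref{first} equal
\begin{equation*}
\sum_{k=1}^{\infty}\frac{(b/a)_ka^k(b/c)_{k-1}c^{k-1}q^{k(k-1)}}{(b)_{2k-1}}\left(\frac{1}{1-aq^{k-1}}+\frac{1}{1-cq^k}-\frac{1}{1-bq^{2k-1}}\right).
\end{equation*}
\end{corollary}
The case $b=0$ is known \cite{arndt}. With $a=q$ and $c=1$ it is Clausen's series $\sum_{k\geq1}q^{k^2}(1+q^k)/(1-q^k)$ for $\sum_{n\geq1}q^n/(1-q^n)$.

The method also removes Sears' transformation from the proof of \cite[Theorem 2.1]{bem}. We state that result with its two fractions combined.
\begin{theorem}\label{four}
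If $|ad|<1$, $|cq|<1$ and $bq^k\neq1$ for all $k\geq0$, then
\begin{equation}\label{foureqn}
\sum_{n=1}^{\infty}\frac{(b/a)_n(c/d)_n(ad)^n}{(b)_n(cq)_n}=(a-b)(d-c)\sum_{m=0}^{\infty}\frac{(a)_m(bd/c)_m(cq)^m}{(b)_{m+1}(ad)_{m+1}}.
\end{equation}
\end{theorem}

Section \ref{prelim} recalls the $q$-binomial theorem, and Section \ref{proofmain} contains the whole proof of Theorem \ref{main}. Corollary \ref{hook} and Theorem \ref{four}, which play no part in that proof, are treated in Section \ref{further}. Section \ref{cr} closes with two questions.

\section{Preliminary results}\label{prelim}
Nothing is required for \eqref{first}. For \eqref{second} we use the $q$-binomial theorem \cite[Section 1.3]{gr},
\begin{equation}\label{qbin}
\sum_{n=0}^{\infty}\frac{(c)_n}{(q)_n}z^n=\frac{(cz)_\infty}{(z)_\infty}\qquad(|z|<1).
\end{equation}
Here is its classical proof. The series $h(z)$ on the left has bounded coefficients, and comparing coefficients shows that $(1-z)h(z)=(1-cz)h(qz)$. Hence $h(z)=h(q^kz)(cz)_k/(z)_k$, and $h(q^kz)\to1$ as $k\to\infty$.

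\section{The two identities of Dixit and Maji}\label{proofmain}
\begin{proof}[Proof of Theorem \textup{\ref{main}}]
For $n\geq1$ and $m\geq0$, let
\begin{equation*}
U(n,m):=\frac{(b/a)_na^n\,(b/c)_mc^m\,q^{nm}}{(b)_{n+m}},\qquad T(n,m):=\frac{U(n,m)}{1-bq^{n+m}}.
\end{equation*}
By definition,
\begin{align*}
U(n,m)&=(1-bq^{n+m})\,T(n,m),\\
U(n,m+1)&=(cq^n-bq^{n+m})\,T(n,m),\\
U(n+1,m)&=(aq^m-bq^{n+m})\,T(n,m).
\end{align*}
Subtracting the second and the third line in turn from the first gives
\begin{equation}\label{key}
\frac{U(n,m)-U(n,m+1)}{1-cq^n}=T(n,m)=\frac{U(n,m)-U(n+1,m)}{1-aq^m}.
\end{equation}

Fix $r$ with $\max(|a|,|cq|)<r<1$. Since $n\geq 1$, the numerator of $U(n,m)$ has modulus at most $\prod_{j<n}|a-bq^j|\prod_{j<m}|cq-bq^{j+1}|$, and these factors are less than $r$ for large $j$. The sequence $1/(b)_k$ converges, so it is bounded. Thus $U(n,m)$ and $T(n,m)$ are $O(r^{n+m})$, and we may sum $T(n,m)$ in either order. By \eqref{key} the inner sum telescopes both times, and so
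\begin{equation*}
\sum_{n=1}^{\infty}\frac{U(n,0)}{1-cq^n}=\sum_{n=1}^{\infty}\sum_{m=0}^{\infty}T(n,m)=\sum_{m=0}^{\infty}\frac{U(1,m)}{1-aq^m}.
\end{equation*}
This is \eqref{first}, because
\begin{equation*}
U(n,0)=\frac{(b/a)_na^n}{(b)_n},\qquad
\frac{U(1,m)}{1-aq^m}=\frac{(b/c)_mc^m}{(b)_m}\cdot\frac{aq^m-bq^m}{(1-aq^m)(1-bq^m)}.
\end{equation*}

Now let $|b|<\min(|c|,1)$. The case $z=bq^k/c$ of \eqref{qbin} and the geometric series give
\begin{align*}
\frac{(b/c)_k}{(b)_k}&=\frac{(b/c)_\infty}{(b)_\infty}\sum_{n=0}^{\infty}\frac{(c)_n(b/c)^n}{(q)_n}q^{nk},\\
\frac{aq^k}{1-aq^k}-\frac{bq^k}{1-bq^k}&=\sum_{m=1}^{\infty}(a^m-b^m)q^{mk}.
\end{align*}
Multiply these two equations together and by $c^k$, and sum over $k\geq0$. On the left we get the right-hand side of \eqref{first}. On the right we get the right-hand side of \eqref{second}, since $\sum_{k\geq0}(cq^{m+n})^k=1/(1-cq^{m+n})$. The triple series converges absolutely, because $(c)_n/(q)_n$ is bounded, $|a|$, $|b|$ and $|b/c|$ are less than $1$, and $|cq^{m+n}|\leq|cq|<1$.
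\end{proof}

\begin{remark}\label{relation}
The array is latent in the original proof. The $m$th iterate of the functional equation of Dixit and Maji involves $\sum_nU(n,m)/(1-cq^n)$, and the value of $\sum_nT(n,m)$ is Berndt's summation at $(aq^m,bq^m)$. The simplification comes from seeing that these two ingredients are one and the same telescoping step, taken in the two directions. Indeed, for $n,m\geq0$,
\begin{equation*}
T(n+1,m)=(a-b)\,\frac{q^{nm}}{(b)_{n+m+2}}\prod_{j=1}^{n}(a-bq^j)\prod_{j=1}^{m}(cq-bq^j),
\end{equation*}
and what follows the factor $a-b$ is unchanged when $(n,a)$ and $(m,cq)$ are exchanged. Our passage from \eqref{first} to \eqref{second} follows that of Dixit and Maji, with the appeal to Fine's expansion replaced by the standard use of \eqref{qbin} that underlies it.
\end{remark}

\section{Further applications of the double series}\label{further}
\begin{proof}[Proof of Corollary \textup{\ref{hook}}]
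Each pair $(n,m)$ in \eqref{double} lies on exactly one of the half-lines $\{m=k-1,\ n\geq k\}$ and $\{n=k,\ m\geq k\}$, where $k\geq1$. By \eqref{key}, the sums of $T$ over these half-lines are $U(k,k-1)/(1-aq^{k-1})$ and
\begin{equation*}
\frac{U(k,k)}{1-cq^k}=U(k,k-1)\left(\frac{1}{1-cq^k}-\frac{1}{1-bq^{2k-1}}\right).
\end{equation*}
Add them and sum over $k$.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{four}}]
For $n\geq1$ and $m\geq0$, let
\begin{equation*}
V(n,m):=\frac{(b/a)_n(c/d)_n(ad)^n\,(a)_m(bd/c)_mc^m\,q^{nm}}{(b)_{n+m}(cq)_{n-1}(ad)_m}.
\end{equation*}
Then
\begin{align*}
V(n,m+1)&=\frac{(1-aq^m)(c-bdq^m)q^n}{(1-bq^{n+m})(1-adq^m)}\,V(n,m),\\
V(n+1,m)&=\frac{(a-bq^n)(d-cq^n)q^m}{(1-bq^{n+m})(1-cq^n)}\,V(n,m).
\end{align*}
It follows that
\begin{equation}\label{key4}
\frac{V(n,m)-V(n,m+1)}{1-cq^n}=\frac{V(n,m)-V(n+1,m)}{1-adq^m},
\end{equation}
since each side expands to
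\begin{equation*}
\frac{1-adq^m-cq^n+(ac+bd-b)q^{n+m}}{(1-bq^{n+m})(1-adq^m)(1-cq^n)}\,V(n,m).
\end{equation*}
As $j\to\infty$, the factors $(a-bq^j)(d-cq^j)$ and $(1-aq^j)(cq-bdq^{j+1})$ tend to $ad$ and $cq$. So, as before, $V(n,m)$ and both sides of \eqref{key4} are $O(r^{n+m})$ whenever $\max(|ad|,|cq|)<r<1$. Summing \eqref{key4} over $n$ and $m$ yields
\begin{equation*}
\sum_{n=1}^{\infty}\frac{V(n,0)}{1-cq^n}=\sum_{m=0}^{\infty}\frac{V(1,m)}{1-adq^m},
\end{equation*}
which is \eqref{foureqn}.
\end{proof}

\section{Concluding remarks}\label{cr}
Identity \eqref{first} is the Lambert symmetry \eqref{lambert} with one more parameter, and it holds for the same reason. In \eqref{lambert} the exchange of $n$ and $m$ amounts to conjugating a rectangular partition. It is natural to ask for a family of weighted partitions generated by \eqref{double} on which the symmetry of Remark \ref{relation} is again conjugation.

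We have not treated the finite analogues in \cite{dems} and \cite{dp}. It would be worth knowing whether they come from an equally simple array.

\end{document}
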